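\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{teor}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\newenvironment{pf}{\par\noindent({\sl Proof\/})\ }%
  {\hfill\rule{1.2ex}{1.2ex}\par\medskip}

\newcommand{\Lag}{\mathcal{L}}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\eFL}{\widetilde{\mathcal{FL}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tan}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\derpar}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\Img}{Im}

\title{A SHORT PROOF OF THE EQUIVALENCE THEOREM\\
IN THE UNIFIED FORMALISM FOR FIELD THEORY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
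The {\sl Skinner--Rusk formalism} for first-order field theories treats
velocities and momenta as independent variables. By a theorem of
Echeverr\'{\i}a-Enr\'{\i}quez, L\'opez, Mar\'{\i}n-Solano, Mu\~noz-Lecanda and
Rom\'an-Roy, its solutions are holonomic, correspond exactly to the solutions
of the Lagrangian problem, and project to solutions of the Hamiltonian problem.

Here the whole theorem, including the singular case, is proved by linear
algebra in one tangent space. The three problems ask the same covector to
vanish on three subspaces, and it is enough to compare these subspaces.
None of the field equations has to be computed.
\end{abstract}

\begin{flushright}
AMS s.\,c.\,(2020): 70S05, 58A20, 70H45.
\end{flushright}

\section{Introduction}

Skinner and Rusk \cite{SR} described a mechanical system by a single equation
on $\Tan Q\oplus\Tan^*Q$. Their construction was carried over to first-order
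field theories in \cite{LMM} and \cite{ELMMR}. The main theorem of the latter
paper \cite[Theorem 1]{ELMMR} asserts that:
\begin{enumerate}
\item Every solution of the unified equation consists of the prolongation
$j^1\phi$ of a field $\phi$ and its image under the extended Legendre map.
\item This prolongation solves the Lagrangian problem, and its image under the
restricted Legendre map solves the Hamiltonian problem.
\item Every solution of the Lagrangian problem arises in this way.
\end{enumerate}

Two kinds of proof are in use. The one in \cite{ELMMR} constructs a constraint
submanifold, identifies it with the graph of the Legendre map, and transports
the equation from it to the jet bundle. Holonomy and the converse each take a
further local calculation, and the Hamiltonian assertion is quoted from earlier
work (see \cite{EMR}; see also \cite{Ma}, \cite{RRV} for versions of the
theorem in other settings). The second and shorter proof expands the unified
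equation in coordinates to obtain the implicit Euler--Lagrange equations (see
\cite{CC}, \cite{LMM}, \cite{VYL}, and the remark after Theorem 1 in
\cite{ELMMR}). To reach the full statement from there, one must still dispose
of the directions $\partial/\partial x^\alpha$, identify the Lagrangian problem
with the Euler--Lagrange equations by a second expansion, and pass to the
Hamiltonian problem, which for singular systems lives on a submanifold of
momenta (see \cite{EMR}, \cite{GMS} for this last passage).

The purpose of this paper is to give a proof in which these calculations do not
occur. The three problems are defined by pull-backs of one form on the extended
multimomentum bundle, so each of them says that a certain covector $\eps$
annihilates the image of a tangent map. On a fibre of that bundle, whose points
are affine functions, $-\eps$ is just evaluation at $j^1\phi$. This gives the
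Legendre constraint and holonomy together. Everything else, in both directions,
follows from two identities between the three images.

The ingredients are known. The description of multimomenta as affine functions,
and of the Legendre map as a Taylor polynomial, is that of \cite{CCI},
\cite{GIMM}. The Legendre relation appears as a criticality condition in, for
instance, \cite{GV}. Up to sign, $\eps$ is the left-hand side of the Hamilton
equation of \cite{ELMR}, \cite{HK}. Eliminating velocities and momenta together,
by means of their own equations, is the idea of {\sl auxiliary fields}
\cite{HT}, and the decomposition of a tangent vector used in our second step
is also used in \cite{ELMMR}. Our contribution is the reduction of the theorem
to the comparison of subspaces in (\ref{K}) and (\ref{images}) below. No result
of the papers cited is needed for it.

Section 2 collects the definitions. Section 3 contains the proof, together with
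its consequence for $m$-vector fields. Section 4 illustrates the argument with
minimal surfaces.

We keep the setting of \cite{ELMMR}. All objects are smooth,
$\pi\colon E\to M$ is a fibre bundle, and $\omega$ is a volume form on the
$m$-dimensional manifold $M$. Natural coordinates $(x^\alpha,y^A,v^A_\alpha)$
on $J^1E$ are chosen with $\omega=\dd^mx$. We put
$\dd^{m-1}x_\alpha=i(\partial/\partial x^\alpha)\dd^mx$, and sum over repeated
indices.

\section{Geometric framework}

\subsection{Multimomenta}

Let $y\in E$ and $x=\pi(y)$. The fibre $J^1_yE$ is the affine space of linear
maps $v\colon\Tan_xM\to\Tan_yE$ with $\Tan\pi\circ v=\mathrm{Id}$, the jet
$j^1\phi(x)$ being $\Tan_x\phi$. The {\sl extended multimomentum bundle}
$\tau\colon\M\pi\to E$ consists of the $m$-covectors
$\bp=p\,\dd^mx+p^\alpha_A\,\dd y^A\wedge\dd^{m-1}x_\alpha$ on $E$. The rule
\begin{equation}\label{pairing}
v^*\bp=\bp(v)\,\omega_x\ ,\qquad\mbox{that is,}\qquad
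\bp(v)=p+p^\alpha_Av^A_\alpha\ ,
\end{equation}
identifies $\M_y\pi$ with the vector space of all affine functions on $J^1_yE$.
The canonical forms of $\M\pi$ are
\[
\Theta=p\,\dd^mx+p^\alpha_A\,\dd y^A\wedge\dd^{m-1}x_\alpha\ ,\qquad
\Omega=-\dd\Theta\ .
\]
Regarding $\bq\in\M_y\pi$ as a vector tangent to the fibre $\M_y\pi$, we read
off that
\begin{equation}\label{taut}
i(\bq)\Omega=-\tau^*\bq\ .
\end{equation}

All the problems below have the following form. We are given a manifold $Q$
fibred over $M$ and a map $f\colon Q\to\M\pi$ over $M$, and we look for the
sections $s\colon M\to Q$ such that
\begin{equation}\label{eq}
s^*\,i(Y)f^*\Omega=0\qquad\mbox{for every }Y\in\mathfrak{X}(Q)\ .
\end{equation}

\subsection{Lagrangian formalism}

Fix a Lagrangian density $\Lag=L\omega$, with $L\in\mathrm{C}^\infty(J^1E)$.
The {\sl extended Legendre map} $\eFL\colon J^1E\to\M\pi$ sends $v\in J^1_yE$
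to {\sl the affine function on $J^1_yE$ which has the same value and the same
differential at $v$ as $L|_{J^1_yE}$}. By (\ref{pairing}), this is the usual map
\[
p^\alpha_A=\derpar{L}{v^A_\alpha}\ ,\qquad
p=L-v^A_\alpha\derpar{L}{v^A_\alpha}\ ,
\]
and $\Theta_\Lag=\eFL^*\Theta$, $\Omega_\Lag=\eFL^*\Omega$ are the
Poincar\'e--Cartan forms. The {\sl Lagrangian problem} is (\ref{eq}) with
$f=\eFL$, for sections of the form $s=j^1\phi$.

\subsection{Hamiltonian formalism}

Let $\mu\colon\M\pi\to J^{1*}E$ be the quotient by the constant functions, let
$\FL=\mu\circ\eFL$, and let $\Pc=\FL(J^1E)$. One calls $\Lag$ {\sl regular}
({\sl hyper-regular}) when $\FL$ is a local (global) diffeomorphism, and
{\sl almost-regular} when $\Pc$ is a closed submanifold and
$\FL\colon J^1E\to\Pc$ is a submersion with connected fibres. The
{\sl Hamiltonian section} $h\colon\Pc\to\M\pi$ is defined by
\begin{equation}\label{h}
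h\circ\FL=\eFL\ ,
\end{equation}
and $h^*\Omega$ is the Hamilton--Cartan form. The {\sl Hamiltonian problem} is
(\ref{eq}) with $f=h$.

\medskip\noindent{\bf Remark}:
We recall why $h$ exists. Along a curve in a fibre of $\FL$, the functions
$x^\alpha$, $y^A$ and $\partial L/\partial v^A_\alpha$ are constant, so
$L-v^A_\alpha\,\partial L/\partial v^A_\alpha$ has derivative zero. Hence, in
the hyper-regular and almost-regular cases, $\eFL$ is constant on the fibres of
the surjective submersion $\FL\colon J^1E\to\Pc$, and factors smoothly through
it. If $\Lag$ is merely regular, $h$ is understood locally, using the inverse
of $\FL$ near the jet under consideration. This does not affect the proof,
which is pointwise.

\section{Unified formalism}

\subsection{The unified system}

The {\sl Hamiltonian submanifold} of \cite{ELMMR} is
\[
\W_0=\{(v,\bp)\in J^1E\times_E\M\pi\ \mid\ \bp(v)=L(v)\}\ .
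\]
Its defining equation has derivative $1$ with respect to $p$. So $\W_0$ is a
hypersurface, its projection $\rho^0_E\colon\W_0\to E$ is a submersion, and the
tangent spaces to the fibres of $\rho^0_E$ are found by linearizing that
equation. Write $\rho^0_1(v,\bp)=v$ and $\rho^0_2(v,\bp)=\bp$. The form of the
unified system is $\Omega_0=\rho_2^{0*}\Omega$, and the
{\sl Lagrange--Hamiltonian problem} is (\ref{eq}) with $f=\rho^0_2$.

Since $\eFL(v)$ takes the value $L(v)$ at $v$, we have a section of $\rho^0_1$,
\[
g\colon J^1E\to\W_0\ ,\qquad g(v)=(v,\eFL(v))\ .
\]

\subsection{The field equations for sections}

Given a local section $\sigma$ of $\M\pi\to M$ and a point $x$ in its domain,
define a covector $\eps\in\Tan^*_{\sigma(x)}\M\pi$ by
\[
(\Tan_x\sigma)^*\,i(Z)\Omega=\eps(Z)\,\omega_x\ ,\qquad
Z\in\Tan_{\sigma(x)}\M\pi\ .
\]

\begin{lem}\label{lem}
\begin{enumerate}
\item If $\sigma=f\circ s$, then (\ref{eq}) holds at $x$ if, and only if,
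$\eps$ annihilates $\Img\Tan_{s(x)}f$.
\item If $\phi=\tau\circ\sigma$, then $\eps(\bq)=-\bq(j^1\phi(x))$ for every
$\bq\in\M_{\phi(x)}\pi$.
\end{enumerate}
\end{lem}

\begin{pf}
By the chain rule, the left-hand side of (\ref{eq}) at $x$ is
$\eps(\Tan f(Y_{s(x)}))\,\omega_x$. By (\ref{taut}) and (\ref{pairing}),
$\eps(\bq)\,\omega_x=-(\Tan_x\phi)^*\bq=-\bq(j^1\phi(x))\,\omega_x$.
\end{pf}

\begin{teor}\label{main}
Let $\Lag$ be any Lagrangian density, let $\psi_0\colon M\to\W_0$ be a section,
and put $\phi=\rho^0_E\circ\psi_0$. The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $\psi_0$ solves the Lagrange--Hamiltonian problem.
\item[{\rm(b)}] $\psi_0=(j^1\phi,\eFL\circ j^1\phi)$, and $j^1\phi$ solves the
Lagrangian problem.
\end{itemize}
If $\Lag$ is regular or almost-regular, they are also equivalent to:
\begin{itemize}
\item[{\rm(c)}] $\psi_0=(j^1\phi,\eFL\circ j^1\phi)$, and $\FL\circ j^1\phi$
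solves the Hamiltonian problem.
\end{itemize}
\end{teor}

The direct part of \cite[Theorem 1]{ELMMR} is (a)$\Rightarrow$(b),\,(c). Its
converse part is (b)$\Rightarrow$(a),\,(c), applied to $\psi_0=g\circ j^1\phi$.

\medskip
\begin{pf}
Fix $x\in M$. Write $w=(v,\bp)=\psi_0(x)$, $y=\phi(x)$ and $u=j^1\phi(x)$, and
let $\eps$ be the covector of $\sigma=\rho^0_2\circ\psi_0$ at $x$. Consider the
subspaces
\[
K=\Tan_w\rho^0_2\,(\ker\Tan_w\rho^0_E)\ \subset\ I_0=\Img\Tan_w\rho^0_2\ .
\]

1. Linearizing $\bp(v)=L(v)$ with $y$ fixed, we see that a variation
$(\xi,\bq)$ of $(v,\bp)$ lies in $\ker\Tan_w\rho^0_E$ exactly when
$\bq(v)=\dd_v(L-\bp)(\xi)$, where $\dd_v$ is the differential at $v$ of a
function on $J^1_yE$. The linear form $\dd_v(L-\bp)$ is zero if $\bp=\eFL(v)$,
and takes every real value otherwise. Therefore
\begin{equation}\label{K}
K=\begin{cases}
\{\bq\in\M_y\pi\mid\bq(v)=0\}&\mbox{if }\bp=\eFL(v)\ ,\\
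\M_y\pi&\mbox{otherwise.}
\end{cases}
\end{equation}
By item 2 of the lemma, $\eps$ annihilates $K$ if, and only if, every
$\bq\in K$ vanishes at $u$. In the first case this means $u=v$, since affine
functions separate points. In the second case it is false, since $K$ contains
the constant $1$. Thus
\begin{equation}\label{vert}
\eps(K)=0\quad\Longleftrightarrow\quad w=g(u)\ .
\end{equation}
By item 1 of the lemma, (a) gives $\eps(I_0)=0$ at every $x$, and hence
$\psi_0=g\circ j^1\phi$. As (b) and (c) also contain this equality, we assume
it from now on. Then $\eps(K)=0$.

2. Put $I_\Lag=\Img\Tan_v\eFL$ and, in the regular and almost-regular cases,
$I_h=\Img\Tan_{\FL(v)}h$. Since
$\sigma=\rho^0_2\circ\psi_0=\eFL\circ j^1\phi=h\circ(\FL\circ j^1\phi)$,
item 1 of the lemma turns (a), (b) and (c) into the vanishing of $\eps$ on
$I_0$, $I_\Lag$ and $I_h$, respectively, at every $x$. Now, because $w=g(v)$,
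\begin{equation}\label{images}
I_0=K+I_\Lag\ ,\qquad I_\Lag=I_h\ .
\end{equation}
Indeed, every $Y\in\Tan_w\W_0$ differs from $\Tan g(\Tan\rho^0_1(Y))$ by a
vector of $\ker\Tan_w\rho^0_E$, and $\rho^0_2\circ g=\eFL$, which gives the
first identity. The second follows from (\ref{h}), as $\FL$ is a submersion
onto $\Pc$. Since $\eps(K)=0$, the three conditions coincide.
\end{pf}

\subsection{The field equations for $m$-vector fields}

The proof involves only the tangent plane to a section at one point, so it also
applies to $m$-vector fields, integrable or not. All $m$-vectors below are
decomposable and transverse to the projection onto $M$. Such an $m$-vector at
$v\in J^1E$ is {\sl semi-holonomic} if its $m$-plane projects onto
$\Img v\subset\Tan E$.

\begin{corol}
The equation $i(X_0)\Omega_0=0$ has no solution at points outside
$\W_1=g(J^1E)$. If $X$ is an $m$-vector at $v\in J^1E$ and
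$X_0=\Lambda^m\Tan g\,(X)$, then $i(X_0)\Omega_0=0$ if, and only if, $X$ is
semi-holonomic and $i(X)\Omega_\Lag=0$.
\end{corol}

\begin{pf}
Choose a local section $\psi_0$ tangent to the plane of $X_0$ at the given
point. The equation then reads $\eps(I_0)=0$, and (\ref{vert}) gives the first
assertion. For the second, take $\psi_0=g\circ s$ with $s$ tangent to the plane
of $X$. By (\ref{vert}) and (\ref{images}), $\eps(I_0)=0$ is equivalent to
$u=v$ together with $\eps(I_\Lag)=0$. These are the two stated conditions.
\end{pf}

As $g$ is a diffeomorphism onto $\W_1$, it preserves integrability. So the
integrable solutions tangent to $\W_1$ correspond to the holonomic
Euler--Lagrange $m$-vector fields. This is the correspondence of
\cite[Theorem 2]{ELMMR}, where the same distributions are also described by
connections and jet fields.

\section{Example: minimal surfaces}

For the example treated in \cite{ELMMR}, the subspaces can be visualized. Let
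$M=\mathbb{R}^2$, $E=M\times\mathbb{R}$ and $L=(1+v_1^2+v_2^2)^{1/2}$. A fibre
of $\M\pi$ is $\mathbb{R}^3$, with coordinates $(p^1,p^2,p)$, and
$\eFL(v)=(v_1,v_2,1)/L$ runs over the upper unit hemisphere. At $w=g(v)$, the
space $K$ is the plane orthogonal to $(v_1,v_2,1)$; that is, the tangent plane
to the hemisphere. On the fibre, $-\eps$ is the scalar product with
$(u_1,u_2,1)$, where $u=\nabla\phi(x)$. It annihilates $K$ exactly when this
vector is normal to the hemisphere, which is the holonomy condition $u=v$.

Here $I_0=I_\Lag=I_h$ is spanned by $K$, the tangent plane to $\sigma$, and
$\partial/\partial y$. The covector $\eps$ vanishes on the tangent plane to
$\sigma$, because $\sigma^*\Omega$ is a $3$-form on a surface. The only
remaining condition, in all three formalisms, is
\[
0=\eps\Big(\derpar{}{y}\Big)=\derpar{p^1}{x^1}+\derpar{p^2}{x^2}
=\mathrm{div}\,\frac{\nabla\phi}{\sqrt{1+|\nabla\phi|^2}}\ ,
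\]
which is the minimal surface equation.

\section{Conclusions}

The unified, Lagrangian and Hamiltonian equations test one covector on the
subspaces $K+I_\Lag$, $I_\Lag$ and $I_h=I_\Lag$. The test on $K$ is exactly the
Legendre constraint together with holonomy, and this accounts for the whole
equivalence theorem. Coordinates served only to recall the standard
definitions, and neither the Euler--Lagrange nor the Hamilton--De Donder--Weyl
equations entered the proof. Regularity assumptions were needed only to define
$h$ and to obtain $I_\Lag=I_h$.

\begin{thebibliography}{99}
\small

\bibitem{CCI}
{\sc J.F. Cari\~nena, M. Crampin, L.A. Ibort},
``On the multisymplectic formalism for first order field theories'',
{\sl Diff. Geom. Appl.} {\bf 1} (1991) 345--374.

\bibitem{CC}
{\sc H. Cendra, S. Capriotti},
``Cartan algorithm and Dirac constraints for Griffiths variational problems'',
arXiv:1309.4080 (2013).

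\bibitem{ELMR}
{\sc A. Echeverr\'{\i}a-Enr\'{\i}quez, M. de Le\'on, M.C. Mu\~noz-Lecanda,
N. Rom\'an-Roy},
``Extended Hamiltonian systems in multisymplectic field theories'',
arXiv:math-ph/0506003 (2005).

\bibitem{ELMMR}
{\sc A. Echeverr\'{\i}a-Enr\'{\i}quez, C. L\'opez, J. Mar\'{\i}n-Solano,
M.C. Mu\~noz-Lecanda, N. Rom\'an-Roy},
``Lagrangian-Hamiltonian unified formalism for field theory'',
{\sl J. Math. Phys.} {\bf 45} (2004) 360--380; arXiv:math-ph/0212002.

\bibitem{EMR}
{\sc A. Echeverr\'{\i}a-Enr\'{\i}quez, M.C. Mu\~noz-Lecanda, N. Rom\'an-Roy},
``Multivector field formulation of Hamiltonian field theories: equations and
symmetries'', arXiv:math-ph/9907007 (1999).

\bibitem{GMS}
{\sc G. Giachetta, L. Mangiarotti, G. Sardanashvily},
``Covariant Hamiltonian field theory'', arXiv:hep-th/9904062 (1999).

\bibitem{GIMM}
{\sc M.J. Gotay, J. Isenberg, J.E. Marsden, R. Montgomery},
``Momentum maps and classical relativistic fields. Part I: Covariant field
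theory'', arXiv:physics/9801019 (1998).

\bibitem{GV}
{\sc K. Grabowska, L. Vitagliano},
``Tulczyjew triples in higher derivative field theory'',
arXiv:1406.6503 (2014).

\bibitem{HK}
{\sc F. H\'elein, J. Kouneiher},
``Covariant Hamiltonian formalism for the calculus of variations with several
variables'', arXiv:math-ph/0211046 (2002).

\bibitem{HT}
{\sc M. Henneaux, C. Teitelboim},
{\sl Quantization of Gauge Systems}, Princeton Univ. Press, 1992.

\bibitem{LMM}
{\sc M. de Le\'on, J.C. Marrero, D. Mart\'{\i}n de Diego},
``A new geometric setting for classical field theories'',
arXiv:math-ph/0202012 (2002).

\bibitem{Ma}
{\sc E. Mart\'{\i}nez},
``Classical field theory on Lie algebroids: multisymplectic formalism'',
arXiv:math/0411352 (2004).

\bibitem{RRV}
{\sc X. Rivas, N. Rom\'an-Roy, A. Villanova},
``Skinner--Rusk formalism of action-dependent multicontact field theories'',
arXiv:2511.01499 (2025).

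\bibitem{SR}
{\sc R. Skinner, R. Rusk},
``Generalized Hamiltonian dynamics I: Formulation on $T^*Q\oplus TQ$'',
{\sl J. Math. Phys.} {\bf 24} (1983) 2589--2594.

\bibitem{VYL}
{\sc J. Vankerschaver, H. Yoshimura, M. Leok},
``The Hamilton-Pontryagin principle and multi-Dirac structures for classical
field theories'', arXiv:1207.2814 (2012).

\end{thebibliography}

\end{document}
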